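\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chk}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{Random Attention across Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lim's Attention Across Time (AAT) theorem characterizes one deterministic
decision maker who always considers her past choices. I extend the
characterization to arbitrary populations. Attention may be random, and
preferences and attention may vary jointly across people without restriction.
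Four axioms on the probabilities of choice sequences are necessary and
sufficient, and the representing distribution is unique. For populations of
AAT decision makers, I also find the exact sequence length needed for
identification. It is $2\lfloor\log_2K\rfloor+2$ when there are at most $K$
types and enough alternatives, and $2^n-n-1$ when there are $n$ alternatives
and any number of types.

\medskip\noindent
\textbf{Keywords}: Choice sequences, random attention, heterogeneity, identification\\
\textbf{JEL}: D01, D11
\end{abstract}

\section{Introduction}

A single choice says little about preference when the analyst does not know
what was considered. \citet{lim} shows how much more a sequence of choices
says, provided that an alternative stays in consideration once it has been
chosen. His main theorem characterizes this model, Attention Across Time
(AAT), by three axioms. Its primitive specifies how one deterministic decision
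maker (DM) responds to every sequence of menus.

A person, however, lives through only one sequence. The primitive has to be
collected by assigning different people to different sequences, and the result
is a probability distribution over choices. Unless everyone behaves identically
and without noise, the theorem does not apply to such data.

There is a specific obstacle to extending it: measuring attention changes
attention. Suppose a diner orders dish $x$ from the lunch menu and again from
the dinner menu. We learn that she notices $x$ at lunch. We will never learn
whether she would have noticed it at dinner unaided, because by then she knew
the dish. Starting with dinner loses the corresponding fact about lunch. So a
person's type generally cannot be read from her choices, however long we watch
her, and the population cannot be recovered by classifying its members.

This paper shows that the population can nevertheless be characterized and
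fully recovered. Each DM has a strict preference $\succ$. Facing menu $A_t$,
she draws a random subset $\Gamma_t\subseteq A_t$ and chooses
\[
x_t=\max\nolimits_{\succ}\bigl(\Gamma_t\cup(\{x_1,\dots,x_{t-1}\}\cap A_t)\bigr).
\]
The distribution of $\Gamma_t$ depends arbitrarily on the menu and on the
person, and it may be correlated with preference across people. I call this
model \emph{Random Attention Across Time} (RAAT).

Theorem~\ref{thm:main} characterizes RAAT on Lim's domain of countably many
alternatives. \emph{Weak Stability} is his first axiom, required with
probability one. \emph{Order Independence} and \emph{Convergence} say when
reordering menus leaves probabilities unchanged. \emph{Default Positivity}
restricts the sign of the remaining order effects. The theorem also shows that
the joint distribution of preferences and attention is unique, up to features
that affect nobody's behavior. On deterministic data the axioms characterize
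exactly AAT. Mixtures of AAT decision makers are singled out by one further
condition on two-period data.

The next question is how long each person must be followed.
Theorem~\ref{thm:length} gives exact answers for mixtures of AAT decision
makers. With at most $K$ types, $2\lfloor\log_2K\rfloor+2$ periods identify the
types and their shares, regardless of the number of alternatives. With no bound
on the number of types, the required length equals the number of menus.

Finally, Lim notes that his theorem needs only sequences of length four,
whereas Theorem~\ref{thm:main} uses all finite lengths. This reflects a real
difference between individuals and populations. For one deterministic DM, a
single acyclicity condition characterizes AAT on any data set. For populations,
no truncation of the axioms suffices, and testing two-period data is NP-hard.

Section~\ref{sec:setup} presents the primitive and axioms,
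Section~\ref{sec:model} the representation, and Section~\ref{sec:short} the
results on short sequences. Section~\ref{sec:conclusion} concludes. Proofs are
in Appendix~\ref{sec:proofs}.

\subsection{Related Literature}

The closest work is \citet{lim}. The assumption that past choices are
considered, the switch relation, Weak Stability, and the string notation for
choices are his. My Convergence axiom generalizes his Proposition~2. His online
appendix derives a population version of that prediction for two menus, as a
necessary condition. It does not characterize population data.

Limited attention in one-shot choice is studied by \citet{mno}, random
attention by \citet{mm} and \citet{cmms}, and random attention with
heterogeneous preferences by \citet{ka}. These models restrict how attention
varies across menus, which RAAT does not. \citet{dmmpt} identify preferences
and cognition from the joint distribution of choices across menus. In RAAT the
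analogous joint distribution is unobserved, since each choice can alter the
next. \citet{kmmp} study identification of abstract behavioral types from
aggregate choices.

Default Positivity follows the idea of \citet{bm} and \citet{falmagne}, who
express latent probabilities as alternating sums of observed ones. Dynamic
random utility is studied by \citet{fis}, \citet{li}, and \citet{turansick},
the last of whom characterizes consumption dependence by such alternating sums.
There, preferences move over time and the whole menu is considered. Here,
preferences are fixed and consideration moves.

\citet{mw} prove that a mixture of $K$ rankings is identified by its
restrictions to sets of $2\lfloor\log_2K\rfloor+2$ items, and that this is
optimal. The halving and parity arguments behind
Theorem~\ref{thm:length}(1) are standard in that literature, and my lower bound
is an adaptation of theirs. The new point is that the same number of
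\emph{choices} suffices when rankings cannot be queried, attention must also be
identified, and queries interfere with one another.

\section{Setup}\label{sec:setup}

\subsection{Primitive}

The set of alternatives $X$ is countable, with $|X|\ge2$. A \emph{menu} is a
finite subset with at least two elements, and $\cA$ is the set of menus. An
\emph{observation} $Ax$ records that $x\in A$ is chosen from $A$. A \emph{path}
is a finite string $\pi=A_1x_1\cdots A_Tx_T$, of length $|\pi|=T$.
Juxtaposition denotes concatenation.

The primitive is a function $p$ from paths to $[0,1]$ such that
\begin{equation}\label{eq:add}
p(\emptyset)=1,\qquad \sum_{x\in A}p(\pi\,Ax)=p(\pi)\quad\text{for all }\pi,A.
\end{equation}
Thus $p(\pi)$ is the probability of the choices in $\pi$ when its menus are
presented in order. Condition \eqref{eq:add} says that future menus do not
affect present choices. Lim's primitive is the case in which $p$ takes only the
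values $0$ and $1$.

Let $M(\pi)$ be the set of alternatives chosen in $\pi$. An alternative
\emph{debuts} at the first date on which it is chosen. For $x\neq y$, write
$xS_\pi y$ if at some date of $\pi$, $x$ is chosen from a menu that contains
$y$ and $y$ was chosen earlier. This is a \emph{switch}. Finally, $\chk xy$
denotes the observation $\{x,y\}x$ if $x\ne y$, and the empty path if $x=y$.
When $x\neq y$ and both have already been chosen, I call $\chk xy$ a
\emph{check}.

\subsection{Axioms}

\begin{ax}[Weak Stability]\label{ax:1}
If $xS_\pi y$ and $x,y\in B$, then $p(\pi\,By)=0$.
\end{ax}

Nobody reverses a switch. Different people may switch in opposite directions.

\begin{ax}[Order Independence]\label{ax:2}
Suppose $\pi'$ is a rearrangement of the observations in $\pi$, each
alternative debuts in the same menu in both, and $S_\pi=S_{\pi'}$. Then
$p(\pi)=p(\pi')$.
\end{ax}

Order matters only through where each alternative is discovered and which
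comparisons are revealed. The next axiom links paths in which an alternative is
discovered in different menus. Say that a path $\sigma$ \emph{dominates} $x$ if
each alternative chosen in $\sigma$ is, at some date of $\sigma$, chosen from a
menu containing $x$. The empty path dominates every alternative.

\begin{ax}[Convergence]\label{ax:3}
If $x\in A\cap B$ and $\sigma$ dominates $x$, then for every $\pi$,
\[
\sum_{y\in A}p\bigl(\pi\;Ay\;Bx\;\chk xy\;\sigma\bigr)
=\sum_{y\in B}p\bigl(\pi\;By\;Ax\;\chk xy\;\sigma\bigr).
\]
\end{ax}

Ignore $\sigma$ at first. The left side counts people who face $A$ and then
$B$, choose $x$ from $B$, and uphold $x$ against whatever they chose from $A$.
They have settled on $x$. The axiom says that equally many settle on $x$ when
the two menus are swapped. Moreover, the two groups behave alike afterwards, as
long as their choices are revealed to be at least as good as $x$.

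To motivate the last axiom, compare two groups. The first chooses $x$ from $A$
and keeps it in $B$. The second faces $B$ first, chooses something else,
discovers $x$ in $A$, and then upholds $x$. Anyone in the second group would
have belonged to the first under the other order. We therefore expect
\begin{equation}\label{eq:simple}
p(Ax\;Bx)-\sum_{y\in B\setminus\{x\}}p\bigl(By\;Ax\;\chk xy\bigr)\ \ge\ 0.
\end{equation}
The difference is the share who would pick $x$ unaided from \emph{both} menus.
This is the fact that could not be learned about the individual diner.

The subtraction can be iterated. Extend concatenation and $p$ linearly to
formal sums of paths. For a list of menus containing $x$, with repetitions
allowed, define $D_x(A_1)=A_1x$ and
\begin{equation}\label{eq:D}
\begin{split}
D_x(A_1,\dots,A_k)={}&D_x(A_1,\dots,A_{k-1})\;A_kx\\
&-\sum_{y\in A_k\setminus\{x\}}A_ky\;D_x(A_1,\dots,A_{k-1})\;\chk xy .
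\end{split}
\end{equation}
Let $x_1,\dots,x_m$ be distinct, and let $\boldsymbol A^l$ be a nonempty list
of menus containing $x_l$. Put
\begin{equation}\label{eq:q}
q(x_1,\boldsymbol A^1;\dots;x_m,\boldsymbol A^m)
=p\Bigl(D_{x_1}(\boldsymbol A^1)\cdots D_{x_m}(\boldsymbol A^m)\,
\chk{x_2}{x_1}\cdots\chk{x_m}{x_{m-1}}\Bigr).
\end{equation}
This is an explicit finite signed sum of observed probabilities.

\begin{ax}[Default Positivity]\label{ax:4}
Every quantity \eqref{eq:q} is nonnegative.
\end{ax}

Inequality \eqref{eq:simple} is the case $m=1$ and $\boldsymbol A^1=(A,B)$.

\section{Model}\label{sec:model}

\subsection{Random Attention Across Time}

A DM has a strict linear order $\succ$ on $X$. Since $X$ is countable, it has a
utility representation. For each menu she also has a distribution over its
nonempty subsets, from which she draws $\Gamma_t$ independently across dates.
Only the best element $a_t$ of $\Gamma_t$ matters for choice. Call it the
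\emph{default}, and let $\rho(\cdot|A)$ be its distribution in menu $A$. Then
\begin{equation}\label{eq:model}
x_t=\max\nolimits_\succ\bigl(\{a_t\}\cup(\{x_1,\dots,x_{t-1}\}\cap A_t)\bigr).
\end{equation}
Every $\rho$ is possible, because $\Gamma_t$ may be a singleton.

An alternative is ever chosen if and only if it has positive default
probability in some menu. Each binary menu has a default, so at most one
alternative is never chosen. Given $\rho$, its rank has no effect on behavior,
and I adopt the convention that it is ranked last. A \emph{type} is a pair
$\theta=(\succ,\rho)$ obeying this convention. Types carry the Borel
$\sigma$-algebra of the product topology. Let $p_\theta(\pi)$ be the
probability that \eqref{eq:model} generates the choices in $\pi$.

If every $\rho(\cdot|A)$ is a point mass, at $d(A)$ say, I write
$\theta=(\succ,d)$ and call it an \emph{AAT type}. These are Lim's DMs, with
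$d(A)$ the best element of his consideration set $\Gamma(A)$.

\begin{defn}
$p$ admits a \emph{Random Attention Across Time (RAAT) representation} if there
is a probability measure $\mu$ on types such that
$p(\pi)=\int p_\theta(\pi)\,d\mu(\theta)$ for every path $\pi$.
\end{defn}

\begin{thm}\label{thm:main}
$p$ admits a RAAT representation if and only if it satisfies
Axioms~\ref{ax:1}--\ref{ax:4}. The measure $\mu$ is then unique, and
\begin{equation}\label{eq:moment}
q(x_1,\boldsymbol A^1;\dots;x_m,\boldsymbol A^m)
=\int\one[x_m\succ\dots\succ x_1]\prod_{l=1}^m\prod_{A\in\boldsymbol A^l}\rho(x_l|A)\,d\mu ,
\end{equation}
where menus are counted with multiplicity.
\end{thm}

The axioms divide the work as follows. The first three guarantee that the data
are generated by a unique consistent family of signed measures over defaults
and rankings. The fourth makes these measures nonnegative. The independence of
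attention draws within a person then follows from de Finetti's theorem and
needs no axiom of its own.

\subsection{Identification of Parameters}

Uniqueness means that the analyst learns the joint distribution of default
probabilities and of preferences over ever-chosen alternatives. Nothing further
could be identified, since nothing further affects choice.

\paragraph{Randomness and heterogeneity}
Dispersion in first-period choices may arise within people or between them.
Presenting a menu twice separates the two. Let
\[
s(A)=\sum_{x\ne y}p(Ax\;Ay),\qquad
\bar s(A)=\tfrac12\Bigl(1-\sum_{x\in A}p(Ax)^2\Bigr).
\]

\begin{prop}\label{prop:special}
Under Axioms~\ref{ax:1}--\ref{ax:4}, $0\le s(A)\le\bar s(A)$ for all $A$.
Moreover:
\begin{enumerate}
\item $p$ is a mixture of AAT types if and only if it satisfies
Axioms~\ref{ax:1}--\ref{ax:4} and $s=0$.
\item $p$ is a mixture of types with a common $\rho$ if and only if it
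satisfies Axioms~\ref{ax:1}--\ref{ax:4} and $s=\bar s$.
\item A $\{0,1\}$-valued $p$ is generated by one AAT type if and only if it
satisfies Axioms~\ref{ax:1}--\ref{ax:4}.
\end{enumerate}
\end{prop}

By part 3, the class characterized in Theorem~1 of \citet{lim} is the
deterministic case of Theorem~\ref{thm:main}.

\paragraph{Population shares}
Suppose $X$ is finite and $p$ is a mixture of AAT types. Given
$\theta=(\succ,d)$, list the range of $d$ as $x_1\prec\dots\prec x_m$, and let
$\boldsymbol A^l$ list the menus with default $x_l$. By \eqref{eq:moment}, the
corresponding $q$ is exactly the share of $\theta$. This holds even for a type
that no individual record can reveal.

\begin{example}[Full attention]
Let $3\le|X|<\infty$, and let $\theta^*$ be an AAT type whose default is always
the best element of the menu. There are more menus than alternatives, so any
path generated by $\theta^*$ leaves some menu $B$ without a debut. Lowering the
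default of $B$ to its worst element gives another type that generates the same
path. No path, therefore, certifies full attention. The share of $\theta^*$ is
identified all the same.

This also shows that Axiom~\ref{ax:4} cannot be dropped. Put weight
$-\varepsilon$ on $\theta^*$ and spread weight $1+\varepsilon$ evenly over the
other AAT types. For small $\varepsilon>0$, every path has nonnegative
probability. Condition \eqref{eq:add} and Axioms~\ref{ax:1}--\ref{ax:3} hold by
linearity, but the $q$ corresponding to $\theta^*$ equals $-\varepsilon$.
\end{example}

\section{Short Sequences}\label{sec:short}

\subsection{Optimal Length for Identification}

Say that length $T$ \emph{identifies} a class of populations if any two
distinct members disagree on some path of length at most $T$. No finite length
identifies all RAAT populations. Indeed, if only one default probability varies
across people, paths of length $T$ involve only its first $T$ moments. For AAT
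types the answer is finite and can be determined exactly.

\begin{thm}\label{thm:length}
\leavevmode
\begin{enumerate}
\item Length $T_K=2\lfloor\log_2K\rfloor+2$ identifies mixtures of at most $K$
AAT types. If $|X|>T_K$, no shorter length does.
\item If $|X|=n<\infty$, length $2^n-n-1$ identifies all mixtures of AAT types,
and no shorter length does.
\end{enumerate}
\end{thm}

For instance, six choices per person identify populations of up to seven types,
and twenty identify populations of up to $1023$ types. The types need not be
known in advance. These statements concern the length of sequences; the analyst
still observes the probabilities of all paths of that length.

\subsection{Testing with Limited Data}

A characterization on complete data need not survive when observations are
missing \citep{dcr}. For one deterministic DM, however, completeness can be
dispensed with altogether. Given any set $\Pi$ of paths and $x\ne y$, write
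$xP_\Pi y$ if either
\begin{itemize}
\item $xS_\pi y$ for some $\pi\in\Pi$, or
\item for some menu $A$, $x$ is chosen from $A$ in some path of $\Pi$, and $y$
debuts in $A$ in some path of $\Pi$.
\end{itemize}
This is Lim's revealed preference, with debuts replacing first-period choices.

\begin{prop}\label{prop:single}
Some AAT type generates every path in $\Pi$ if and only if $P_\Pi$ is acyclic.
\end{prop}

Populations are different. Call $p$ a \emph{$T$-period data set} if it is
defined, and satisfies \eqref{eq:add}, on paths of length at most $T$.

\begin{prop}\label{prop:hard}
\leavevmode
\begin{enumerate}
\item For every $T\ge2$ and all sufficiently large $X$, some $T$-period data
set has no RAAT representation although it satisfies every instance of
Axioms~\ref{ax:1}--\ref{ax:4} that involves only paths of length at most $T$.
\item It is NP-hard to decide whether a $2$-period data set on a finite $X$,
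given as a complete table of rational numbers, has a RAAT representation.
\end{enumerate}
\end{prop}

Unless $\mathrm P=\mathrm{NP}$, then, no axioms that can be checked in
polynomial time characterize two-period population data.

\section{Conclusion}\label{sec:conclusion}

The hypothesis that past choices are considered keeps both its testable content
and its identifying power when homogeneity and determinism are removed.
Information that each person's own history conceals is recovered by comparing
groups who meet the same menus in different orders. The exact length needed to
identify $K$ types whose attention is itself random is not determined here.

\appendix
\section{Appendix: Proofs}\label{sec:proofs}

\paragraph{Notation and preliminary lemmas}
Fix a linear order $\succ$ on $X$ and a default for each observation of a path.
The DM \emph{follows} the path if \eqref{eq:model} produces its choices. Her
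\emph{memory} is the set of alternatives chosen so far. She follows a check
$\chk xy$ exactly when $x\succ y$, so the default at a check need not be
specified. When menus are rearranged, as in Axiom~\ref{ax:3} and in
\eqref{eq:D}, each listed menu carries its default with it. The \emph{signed
count} of a formal sum is the sum of the coefficients of the terms she follows.

\begin{lem}\label{lem:follow}
The DM follows $\pi=A_1x_1\cdots A_Tx_T$ if and only if
\textup{(i)} $S_\pi\subseteq{\succ}$,
\textup{(ii)} $a_t\preceq x_t$ for all $t$, and
\textup{(iii)} $a_t=x_t$ at every debut.
\end{lem}
\begin{proof}
Condition (iii) says that $x_t$ belongs to the set in \eqref{eq:model}.
Conditions (i) and (ii) say that no element of that set is better.
\end{proof}

\begin{lem}\label{lem:conv}
Under the hypotheses of Axiom~\ref{ax:3}, the DM follows the same number of
paths on the two sides of its equation.
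\end{lem}
\begin{proof}
We may assume she follows $\pi$. Let $M=M(\pi)$, and let $a,b$ be the defaults
of $A,B$. She follows $Ay\,Bx\,\chk xy$ for at most one $y$, and such a $y$
exists if and only if
\begin{equation}\label{eq:settle}
x=\max\nolimits_\succ\bigl(\{a,b\}\cup(M\cap(A\cup B))\bigr).
\end{equation}
To see this, let $y=\max_\succ(\{a\}\cup(M\cap A))$. If she follows the
segment, then $x\in\{a,b\}\cup M$, and $x$ is weakly better than $y$, $b$, and
all of $M\cap B$. This gives \eqref{eq:settle}. Conversely, \eqref{eq:settle}
gives $y\preceq x$. It also implies that $x$ is considered in $B$, since $x=b$,
or $x\in M$, or $x=a=y$. So $x$ is chosen from $B$ and upheld.

Condition \eqref{eq:settle} is symmetric in the two menus. It remains to show
that, for $y\prec x$, she follows $\sigma$ from memory $M\cup\{x,y\}$ if and
only if she follows it from $M\cup\{x\}$. If she follows it from either memory,
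dominance implies that all its choices are weakly better than $x$, hence
strictly better than $y$. Adding or removing $y$ then changes none of the
maxima.
\end{proof}

\begin{lem}\label{lem:invert}
Let $a_1,\dots,a_k$ be the defaults of $A_1,\dots,A_k$.
\begin{enumerate}
\item Every term of $D_x(A_1,\dots,A_k)$ has length at most $2k-1$, and within
it $x$ is first chosen from $A_1$.
\item Suppose everything in the initial memory is strictly worse than $x$. Then
$D_x(A_1,\dots,A_k)$ has signed count $\one[a_1=\dots=a_k=x]$, and every term
she follows contains only choices weakly worse than $x$.
\item The formal sum in \eqref{eq:q} has signed count $1$ if
$x_m\succ\dots\succ x_1$ and each entry of each $\boldsymbol A^l$ has default
$x_l$. Otherwise its signed count is $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 is immediate from \eqref{eq:D}. For part 2, use induction on $k$. The
case $k=1$ is clear. Put $c=\one[a_1=\dots=a_{k-1}=x]$.

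After any followed term of $D_x(A_1,\dots,A_{k-1})$, the best element in memory
is $x$. So the first part of \eqref{eq:D} has signed count
$c\,\one[a_k\preceq x]$. In the second part, she makes a unique choice $y$ from
$A_k$, and the final check requires $y\prec x$. This holds exactly when
$a_k\prec x$. In that case the memory is still strictly worse than $x$, and the
induction hypothesis applies. The subtracted sum thus has signed count
$c\,\one[a_k\prec x]$, and the difference is $c\,\one[a_k=x]$. In both parts,
followed terms contain only choices weakly worse than $x$.

For part 3, every $x_l$ is chosen before the final checks in every term. Hence
no term is followed unless $x_m\succ\dots\succ x_1$. In that case, apply part 2
to the factors from left to right.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $\mu$ represents $p$. Lemma~\ref{lem:follow} gives
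\begin{equation}\label{eq:lik}
p_\theta(\pi)=\one[S_\pi\subseteq{\succ}]
\prod_{t\text{ a debut}}\rho(x_t|A_t)
\prod_{t\text{ not a debut}}\ \sum_{y\in A_t:\,y\preceq x_t}\rho(y|A_t).
\end{equation}
Axioms~\ref{ax:1} and \ref{ax:2} follow. Taking expectations in
Lemma~\ref{lem:conv} gives Axiom~\ref{ax:3}. Taking expectations in
Lemma~\ref{lem:invert}(3) gives \eqref{eq:moment}, and hence Axiom~\ref{ax:4}.

Now assume the axioms. Stage 1 constructs signed measures for finitely many
attention draws. Stage 2 shows that they are consistent probabilities. Stage 3
builds the population, and Stage 4 proves uniqueness.

\paragraph{Stage 1, signed measures}
A \emph{slot} is an element $i=(A,t)$ of $\cA\times\mathbb N$; write $A_i=A$
for its menu. Fix a finite set $I$ of slots. A \emph{state} is a pair $(a,>)$,
where $a_i\in A_i$ for each $i\in I$ and $>$ is a strict linear order on
$a(I)=\{a_i:i\in I\}$. Let $\Omega_I$ be the finite set of states.

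An \emph{$I$-path} is a path in which each $i\in I$ labels one observation with
menu $A_i$, distinct slots label distinct observations, and every unlabeled
observation is a check. A state \emph{follows} an $I$-path if a DM does so when
she has defaults $a$ and a preference extending $>$. The extension is
irrelevant, because she only ever compares elements of $a(I)$. Let
$E_I(\pi)\subseteq\Omega_I$ be the set of states that follow $\pi$. I show that
there is a unique signed measure $Q_I$ on $\Omega_I$ with
\begin{equation}\label{eq:QI}
Q_I(E_I(\pi))=p(\pi)\quad\text{for every $I$-path }\pi .
\end{equation}

Call an $I$-path \emph{complete} if $S_\pi$ is a linear order on $M(\pi)$.

\begin{claim}\label{cl:complete}
It suffices to establish \eqref{eq:QI} for complete paths.
\end{claim}
\begin{proof}
If $S_\pi$ has a cycle, then $E_I(\pi)=\emptyset$. Also $p(\pi)=0$: if $B$ is
the set of alternatives on the cycle, Axiom~\ref{ax:1} gives $p(\pi\,By)=0$ for
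every $y\in B$, and \eqref{eq:add} applies.

For any $I$-path $\pi$, append all binary subsets of $M(\pi)$ in a fixed order,
and consider all possible choices from them. Each resulting path has a cycle or
is complete. Call the complete ones the \emph{completions} of $\pi$. Their
probabilities sum to $p(\pi)$, and their events partition $E_I(\pi)$.
\end{proof}

The \emph{shape} of a complete path is the state $(b,>)$ in which $b_i$ is the
choice at slot $i$ and $>$ is $S_\pi$. The \emph{witness} $w(x)$ of
$x\in b(I)$ is the slot at which $x$ debuts. Define a partial order on states
by
\[
(a,>')\sqsubseteq(b,>)\iff
b(I)\subseteq a(I),\quad >'\text{ extends }>,\quad a_i\le' b_i\text{ for all }i.
\]
By Lemma~\ref{lem:follow}, a complete path satisfies
\begin{equation}\label{eq:event}
E_I(\pi)=\bigl\{(a,>')\sqsubseteq(b,>):\ a_{w(x)}=x\text{ for all }x\in b(I)\bigr\}.
\end{equation}

Every shape occurs, with every selection of witnesses $w(x)\in b^{-1}(x)$. To
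obtain it, group the slots by the value of $b$, list the groups in increasing
order, and put the witness first in each group. After the group of $x$, insert
$\chk xv$ for every $v<x$. Call such a path \emph{ascending}.

\begin{claim}\label{cl:shape}
Complete paths with the same shape and witnesses have the same probability.
\end{claim}
\begin{proof}
By Axiom~\ref{ax:1} and \eqref{eq:add}, appending a check that agrees with $>$
leaves the probability of a complete path unchanged. Append to each path the
checks of the other. The results are rearrangements of each other, with the
same debut menus and the same switch relation. Apply Axiom~\ref{ax:2}.
\end{proof}

Select one complete path $\pi_\omega$ of each shape $\omega$. By
\eqref{eq:event}, $E_I(\pi_\omega)$ consists of $\omega$ and some states
strictly below it. So the equations $Q_I(E_I(\pi_\omega))=p(\pi_\omega)$ form a
triangular system with unit diagonal. Let $Q_I$ be its unique solution, and put
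$\delta(\pi)=p(\pi)-Q_I(E_I(\pi))$.

\begin{claim}
$\delta$ vanishes on all complete paths.
\end{claim}
\begin{proof}
Use induction along $\sqsubseteq$. Fix $\omega=(b,>)$, and suppose the claim
holds for all strictly lower shapes. By Claim~\ref{cl:shape} and
\eqref{eq:event}, $\delta$ depends on a path of shape $\omega$ only through its
witnesses. Since $\delta(\pi_\omega)=0$, it is enough to show that $\delta$ is
unchanged when the witness of one alternative $x$ moves from $i$ to another
slot $j$ with $b_j=x$.

Take an ascending path with the given witnesses in which $i,j$ are the first
two slots in the group of $x$. Write it as $\pi\,A_ix\,A_jx\,\sigma$. Then
$\pi\,A_jx\,A_ix\,\sigma$ has the same shape and differs only in the witness of
$x$. The path $\sigma$ dominates $x$, because each of its choices is either $x$
or some $v>x$, and in the latter case $\sigma$ contains $\chk vx$.
Axiom~\ref{ax:3} and Lemma~\ref{lem:conv}, the latter applied state by state,
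give
\[
\sum_{y\in A_i}\delta\bigl(\pi\,A_iy\,A_jx\,\chk xy\,\sigma\bigr)
=\sum_{y\in A_j}\delta\bigl(\pi\,A_jy\,A_ix\,\chk xy\,\sigma\bigr).
\]
All of these are $I$-paths.

Consider a term on the left with $y\ne x$, and let $(b',>')$ be the shape of
any of its completions. The map $b'$ agrees with $b$ except that $b'_i=y$.
Since $b'_j=x$, we have $b(I)\subseteq b'(I)$. The checks of the ascending path
force $>'$ to extend $>$, and the new check forces $y<'x$. So $(b',>')$ is
strictly below $\omega$. By the induction hypothesis and the proof of
Claim~\ref{cl:complete}, the term is zero. The same holds on the right. The
terms with $y=x$ remain, and they give the required equality.
\end{proof}

This proves \eqref{eq:QI}. Uniqueness follows from the triangular system.

\paragraph{Stage 2, positivity and consistency}
Given $\omega=(b,>)\in\Omega_I$, write $b(I)=\{x_1<\dots<x_m\}$, and let
$\boldsymbol A^l$ list the menus of the slots with $b_i=x_l$. Every term of the
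formal sum in \eqref{eq:q} is an $I$-path. By Lemma~\ref{lem:invert}(3), its
signed count is $1$ at $\omega$ and $0$ at every other state. Hence
\begin{equation}\label{eq:Qq}
Q_I(\omega)=q(x_1,\boldsymbol A^1;\dots;x_m,\boldsymbol A^m)\ge0 .
\end{equation}

Let $J=I\cup\{j\}$ with $j\notin I$. Let $r:\Omega_J\to\Omega_I$ delete $a_j$
and restrict the order. For an $I$-path $\pi$, the set $r^{-1}(E_I(\pi))$ is
the disjoint union of the sets $E_J(\pi\,A_jy)$ over $y\in A_j$. By
\eqref{eq:add}, $Q_J\circ r^{-1}$ satisfies \eqref{eq:QI}, so it equals $Q_I$.
As $Q_\emptyset$ has mass one, every $Q_I$ is a probability measure. Uniqueness
also shows that a menu-preserving bijection from $I$ to $I'$ carries $Q_I$ to
$Q_{I'}$.

\paragraph{Stage 3, the population}
There are countably many slots and each $\Omega_I$ is finite. Kolmogorov's
extension theorem therefore gives random defaults $a_{(A,t)}$ for all slots,
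and a random linear order on the set of their values, with marginals $Q_I$.
That set meets every binary menu, so it omits at most one alternative. Placing
the omitted alternative last gives a random linear order $\succ$ on $X$.

Put $\xi_t=(a_{(A,t)})_{A\in\cA}$. By Stage 2, the sequence
$((\succ,\xi_t))_{t\in\mathbb N}$ is exchangeable. De Finetti's theorem
\citep{hs} states that an infinite exchangeable sequence in a compact metric
space is, conditionally on some random probability measure $\Lambda$,
independent with common law $\Lambda$. Here all terms have the same first
coordinate, so the first marginal of $\Lambda$ is almost surely the point mass
at $\succ$. Let $\rho(\cdot|A)$ be the marginal of $\Lambda$ on coordinate $A$.

Take any path $\pi=A_1x_1\cdots A_Tx_T$ and label date $t$ by the slot
$(A_t,t)$. These slots have distinct time indices. Given $\Lambda$, their
defaults are therefore independent with laws $\rho(\cdot|A_t)$. By
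\eqref{eq:QI},
\[
p(\pi)=\Pr[\pi\text{ is followed}]=\mathbb E\,p_{(\succ,\rho)}(\pi).
\]
Imposing the convention on the never-chosen alternative changes no path
probability. So the law of $(\succ,\rho)$ is a RAAT representation.

\paragraph{Stage 4, uniqueness}
Let $\mu$ be any representation. Draw $(\succ,\rho)$ from $\mu$, and then draw
independent defaults $a_{(A,t)}$ from $\rho(\cdot|A)$. For each finite $I$, the
law of the induced state satisfies \eqref{eq:QI}, so it equals $Q_I$. Thus $p$
determines the joint law of all the defaults and of the order on their values.

Almost surely, each $\rho(x|A)$ is the limiting frequency of $x$ in
$(a_{(A,t)})_t$, and the values of the defaults are exactly the ever-chosen
alternatives. The convention fixes the rank of any remaining alternative. Hence
$(\succ,\rho)$ is almost surely a fixed measurable function of an object whose
law is determined by $p$. \qed

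\subsection{Proof of Theorem \ref{thm:length}}

An AAT type $(\succ,d)$ follows a path as in Lemma~\ref{lem:follow}, with
$a_t=d(A_t)$. The lemma has the following consequence.
\begin{quote}
$(*)$ Suppose $\pi'$ contains every observation of $\pi$, each element of
$M(\pi)$ debuts in the same menu in both, and $S_\pi\subseteq S_{\pi'}$. Then
every AAT type that follows $\pi'$ follows $\pi$.
\end{quote}

\paragraph{Part 1, sufficiency}
Let $\mu\ne\mu'$ each have at most $K$ types. Let $V$ be the support of
$\mu-\mu'$, so that $|V|\le2K$. I construct a formal sum of paths of length at
most $2\lfloor\log_2|V|\rfloor\le T_K$ whose signed count, on $V$, is the
indicator of a single type $\theta^*$. The two populations give this sum values
that differ by $\mu(\theta^*)-\mu'(\theta^*)\ne0$. So they disagree on one of
its paths.

Let $V(\pi)$ be the set of members of $V$ that follow $\pi$. Let $k$ be the
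largest integer for which some path $\pi$ satisfies
\[
|\pi|\le2k,\qquad 0<|V(\pi)|\le2^{-k}|V| .
\]
The empty path qualifies for $k=0$, and $k\le\log_2|V|$. Fix such a $\pi$ for
the largest $k$, and put $U=V(\pi)$ and $M=M(\pi)$.

An \emph{extension} for $\theta=(\succ,d)\in U$ is built as follows. Append at
most two observations to $\pi$. Each appended $Ax$ must satisfy
$d(A)\preceq x$, with equality if $x$ has not yet been chosen. Then sort all
observations in increasing $\succ$-order of their choices, keeping the existing
order among equal choices. Call the result $\pi'$.

By Lemma~\ref{lem:follow}, $\theta$ follows $\pi'$. Since
$S_\pi\subseteq{\succ}$, sorting preserves every switch of $\pi$, so $(*)$
gives $V(\pi')\subseteq U$. Maximality of $k$ gives
$|V(\pi')|>2^{-k-1}|V|\ge|U|/2$. Therefore \emph{any two extensions have a
common follower}, even if they are built for different types.

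\begin{claim}\label{cl:agree}
Let $m\in M$ and $y\ne m$. All types in $U$ that have $y$ as a default in some
menu rank $y$ and $m$ alike.
\end{claim}
\begin{proof}
Otherwise there are $(\succ,d),(\succ',d')\in U$ and menus $B,B'$ with
$y\succ m$, $m\succ'y$, and $d(B)=d'(B')=y$. Extend by $By\,\chk ym$ for the
first type and by $B'y\,\chk my$ for the second. The extensions contain
opposite switches, so they have no common follower.
\end{proof}

\begin{claim}\label{cl:distinct}
Distinct types in $U$ have distinct default functions.
\end{claim}
\begin{proof}
Otherwise there are $(\succ,d),(\succ',d)\in U$ with $x\succ y$ and
$y\succ'x$ for some $x,y$ in the range of $d$. By Claim~\ref{cl:agree},
$x,y\notin M$. By symmetry, assume $d(\{x,y\})=x$, and pick $B$ with $d(B)=y$.
Extend by $By\,\{x,y\}x$ for the first type and by $By\,\{x,y\}y$ for the
second. A follower of the first extension prefers $x$ to $y$ and has default
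$x$ in $\{x,y\}$. A follower of the second has a default in $\{x,y\}$ that is
weakly worse than $y$. No type does both.
\end{proof}

Starting from $U$, repeatedly take a menu on which the remaining types have
different defaults, and keep those with a least frequent default among the ones
that occur. Each step at least halves the set. By Claim~\ref{cl:distinct}, we
end with a type $\theta^*=(\succ^*,d^*)$ and menus $B_1,\dots,B_j$ such that
$2^j\le|U|$ and $\theta^*$ is the only member of $U$ with $d(B_i)=d^*(B_i)$ for
all $i$. In particular, $k+j\le\lfloor\log_2|V|\rfloor$.

Let $Y=M\cup\{d^*(B_1),\dots,d^*(B_j)\}$. For $x\in Y$, the list
$\boldsymbol B^x$ begins with the debut menu of $x$ in $\pi$, if $x\in M$, and
continues with those $B_i$ for which $d^*(B_i)=x$. Let $\sigma_x$ consist of
the non-debut observations of $\pi$ with choice $x$. Let $\tau$ consist of the
checks that confirm $\succ^*$ between consecutive elements of $Y\setminus M$.
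Define
\[
F=\Bigl(\prod_{x\in Y}D_x(\boldsymbol B^x)\,\sigma_x\Bigr)\tau ,
\]
with the factors in increasing $\succ^*$-order. By Lemma~\ref{lem:invert}(1),
each $B_i$ adds at most two observations to those of $\pi$. The first entry of
$\boldsymbol B^x$ for $x\notin M$ adds only one, which leaves room for $\tau$.
So every term has length at most $|\pi|+2j\le2(k+j)$.

Obtain $F'$ from $F$ by deleting every term in which some element of $Y$ is
chosen before its own factor. Suppose $\theta\in V$ follows a term of $F'$. In
that term, each $x\in Y$ debuts in the first menu of $\boldsymbol B^x$. The
term also contains every observation of $\pi$ and, since
$S_\pi\subseteq{\succ^*}$, every switch of $\pi$. So $\theta\in U$ by $(*)$,
and every element of $Y$ is a default of $\theta$. By Claim~\ref{cl:agree} and
the checks in $\tau$, $\theta$ ranks $Y$ as $\theta^*$ does.

It remains to compute the signed count for $\theta=(\succ,d)\in U$ that ranks
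$Y$ as $\theta^*$ does. Apply Lemma~\ref{lem:invert}(2) from left to right.
After any followed term of $D_x(\boldsymbol B^x)$, the best element in memory
is $x$. So $\theta$ follows no deleted term. It follows $\sigma_x$, because
following $\pi$ implies $d(A)\preceq x$ for each $Ax$ in $\sigma_x$. It also
follows $\tau$, and it has default $x$ in the debut menu of each $x\in M$. The
signed count of $F'$ is therefore
\[
\one[d(B_i)=d^*(B_i)\text{ for all }i]=\one[\theta=\theta^*],
\]
as required.

\paragraph{Part 1, necessity}
Let $k=T_K/2$. Pick $k$ disjoint pairs of alternatives and a further
alternative $z$. Fix $d$ with $d(\{v,z\})=v$ for all $v\ne z$. Fix an order in
which $z$ is last and the members of each pair are adjacent. Reversing any
subset of the pairs gives $2^k$ distinct types. Let $\mu$ and $\mu'$ be uniform
on those with an even and an odd number of reversals. Each has $2^{k-1}\le K$
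types.

In a path of length less than $2k$, some pair supplies the choice on at most
one date. There is no switch within that pair. The date in question, if it
exists, is a debut, where condition (iii) of Lemma~\ref{lem:follow} implies
condition (ii). So reversing that pair does not affect whether the path is
followed. The reversal exchanges $\mu$ and $\mu'$, which therefore give the
path the same probability.

\paragraph{Part 2, sufficiency}
Since $|\cA|=2^n-n-1$, it is enough to show that paths without repeated menus
determine the population.

Fix $\theta=(\succ,d)$ and let $Y$ be the range of $d$. For each $x\in Y$,
select a witness menu $W_x$ with $d(W_x)=x$. Call a binary subset of $Y$
\emph{spare} if it is not a witness. Let $\beta$ list the observations
$A\,d(A)$ for all menus that are not spare, in increasing order of $d(A)$, with
$W_x$ first in the group of $x$. Then $\theta$ follows $\beta$.

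A spare menu $\{x,y\}$ with $x\succ y$ can be inserted into $\beta$ in two
ways: with choice $y$ directly after the group of $y$, or with choice $x$ at
the end. Neither changes the memory at any other date. By
Lemma~\ref{lem:follow}, they multiply the indicator that
$\theta'=(\succ',d')$ follows the path by, respectively,
\[
e=1-\one[x\succ'y,\ d'(\{x,y\})=x]\qquad\text{and}\qquad g=\one[x\succ'y].
\]
The indicator that $\theta'$ agrees with $\theta$ on both the ranking and the
default of $\{x,y\}$ is $1-e$ if $d(\{x,y\})=x$, and $g+e-1$ if
$d(\{x,y\})=y$.

Let $G_\theta(\theta')$ indicate that $\theta'$ follows $\beta$ and agrees with
$\theta$ in this sense on every spare menu. Expanding the product over spare
menus expresses $G_\theta$ as a linear combination of indicators of paths
without repeated menus. So the data determine $\int G_\theta\,d\mu$ for every
$\theta$. I show that the matrix $(G_\theta(\theta'))$ is invertible.

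Call a binary subset of $Y$ a \emph{mistake} of $\theta$ if its default is its
worse element. Assign to $\theta$ the triple
\[
\Bigl(-|Y|,\ \ \text{number of mistakes},\ \ \sum_{A\in\cA}|\{v\in Y:v\prec d(A)\}|\Bigr).
\]
Clearly $G_\theta(\theta)=1$. Suppose $G_\theta(\theta')=1$ and
$\theta'\ne\theta$. I claim that $\theta'$ has a lexicographically smaller
triple.

Since $d'(W_x)=x$ for $x\in Y$, the range of $d'$ contains $Y$. If it is
larger, we are done. Otherwise it equals $Y$, and $d'=d$ on every binary subset
of $Y$, whether spare or a witness. Suppose $\{x,y\}\subseteq Y$ is not a
mistake of $\theta$, say $d(\{x,y\})=x\succ y$. If it is spare, then $x\succ'y$
by definition of $G_\theta$. If it is a witness, then $xS_\beta y$, so again
$x\succ'y$. Thus every mistake of $\theta'$ is a mistake of $\theta$. If
$\theta'$ has fewer, we are done. Otherwise the two orders agree on $Y$, and
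hence on $X$. Then $d'(A)\preceq d(A)$ for all $A$, strictly for some $A$, and
the third coordinate is smaller.

The matrix is therefore triangular with unit diagonal.

\paragraph{Part 2, necessity}
Fix an order and label two elements of each menu by $0$ and $1$. Selecting one
labeled element per menu gives $2^{|\cA|}$ default functions. With the
never-chosen alternative moved to the bottom, they give distinct types. Let
$\mu$ and $\mu'$ be uniform on those whose labels have even and odd sum. A path
shorter than $|\cA|$ omits a menu. Changing the default in that menu exchanges
$\mu$ and $\mu'$ without affecting whether the path is followed. \qed

\subsection{Proof of Proposition \ref{prop:special}}

For distinct $x,y\in A\cap B$, equation \eqref{eq:lik} gives
\begin{equation}\label{eq:two}
p(Ax\;By)+p(By\;Ax)=\int\rho(x|A)\rho(y|B)\,d\mu .
\end{equation}
Setting $B=A$ and summing over unordered pairs yields
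\[
s(A)=\tfrac12\Bigl(1-\int\sum_{x\in A}\rho(x|A)^2\,d\mu\Bigr)
=\bar s(A)-\tfrac12\sum_{x\in A}\operatorname{Var}_\mu\rho(x|A).
\]
This gives the bounds. It also shows that $s(A)=0$ exactly when $\rho(\cdot|A)$
is almost surely a point mass, and that $s(A)=\bar s(A)$ exactly when it is
almost surely constant. As $\cA$ is countable, parts 1 and 2 follow from
Theorem~\ref{thm:main}.

For part 3, suppose a $\{0,1\}$-valued $p$ satisfies the axioms. Since
$0\le p_\theta\le1$, for each path $p_\theta(\pi)=p(\pi)$ almost surely. There
are countably many paths, so some type has $p_\theta=p$. One-period paths show
that it is an AAT type. The converse is part of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:single}}

If $(\succ,d)$ follows every path in $\Pi$, Lemma~\ref{lem:follow} gives
$P_\Pi\subseteq{\succ}$. Conversely, extend an acyclic $P_\Pi$ to a linear
order $\succ$. At most one alternative debuts in any given menu $A$ across
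$\Pi$, since two would form a cycle. Let $d(A)$ be that alternative if there is
one, and the worst element of $A$ otherwise. The three conditions of
Lemma~\ref{lem:follow} then hold for every path in $\Pi$. Moving a never-chosen
alternative to the bottom changes no choice. \qed

\subsection{Proof of Proposition \ref{prop:hard}}

Both constructions fix a preference, two alternatives $x\ne y$, and distinct
menus $B_1,\dots,B_m$ that contain $x$, $y$, and at least one other
alternative. Each $B_i$ has default $x$ or $y$, and all other menus have fixed
defaults. In any RAAT representation of such data, $\rho(\cdot|B_i)$ is almost
surely supported on $\{x,y\}$. By \eqref{eq:two},
\begin{equation}\label{eq:pair}
\begin{split}
\int\rho(x|B_i)\,d\mu&=p(B_ix),\\
\int\rho(x|B_i)\rho(x|B_j)\,d\mu&=p(B_ix)-p(B_ix\;B_jy)-p(B_jy\;B_ix).
\end{split}
\end{equation}

\paragraph{Part 1}
Let $m=T+1$. Let $\mu_l$ be the population in which one uniformly selected
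$B_i$ with $i\ne l$ has default $x$, and the other $B_i$ have default $y$. A
path of length at most $T$ omits some $B_l$; give it its probability under
$\mu_l$. This does not depend on which omitted menu is used. In every case,
each $B_i$ that appears has default $x$ with probability $1/T$, and these
events are disjoint.

Within one instance of \eqref{eq:add} or of an axiom, all paths omit a common
$B_l$, because checks use only binary menus. So the instance holds. By
\eqref{eq:pair}, however, a representation would make the products
$\rho(x|B_i)\rho(x|B_j)$ vanish almost surely for $i\ne j$. Then
$\sum_i\rho(x|B_i)\le1$ almost surely, while its mean is $(T+1)/T$.

\paragraph{Part 2}
The following problem is NP-complete \citep{pitowsky}: given rationals $r_i$
and $r_{ij}$ for $1\le i<j\le m$, decide whether there are events
$E_1,\dots,E_m$ in some probability space with $\Pr(E_i)=r_i$ and
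$\Pr(E_i\cap E_j)=r_{ij}$. We may assume that each triple $(r_i,r_j,r_{ij})$
defines a distribution for two events, since otherwise the answer is no.

Take $|X|=O(\log m)$ large enough to supply the $B_i$. There are then
polynomially many paths of length at most two. Each involves at most two of the
$B_i$. Give it the probability implied by the corresponding distribution,
reading $E_i$ as ``$B_i$ has default $x$.'' This defines a $2$-period data set
in polynomial time.

If the events exist, they define a mixture of AAT types that represents the
data. Conversely, given a representation, draw a type and then independent
defaults $a_i$ from $\rho(\cdot|B_i)$. By \eqref{eq:pair}, the events
$\{a_i=x\}$ have the required probabilities. \qed

\end{document}
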